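\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Relative Bogomolov extensions and deep ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extension $L/K$ of subfields of $\Qb$ is \emph{Bogomolov} if the nonzero heights of the elements of $L\setminus K$ are bounded away from zero. By a theorem of Grizzard, $K$ has a nontrivial Bogomolov extension if it is unramified over a number field at all places above some prime. We prove that it is enough for $K$ to fail to be deeply ramified at a set of places of positive measure, and that $K$ then has a Bogomolov extension of infinite degree. We also prove a converse: no weaker condition on the completions above finitely many primes suffices. We determine which such conditions guarantee a Bogomolov extension generated by a radical, and we exhibit a pseudo-algebraically closed field other than $\Qb$, Galois over $\QQ$, with no nontrivial Bogomolov extension.
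\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All algebraic extensions of $\QQ$ are taken inside one algebraic closure $\Qb$, and $h$ denotes the absolute logarithmic Weil height. Following Bombieri and Zannier \cite{BZ}, a field has \emph{property} (B) if the nonzero heights of its elements are bounded away from zero. Following Grizzard \cite{G}, an extension $L/K$ is \emph{Bogomolov}, or has \emph{property} (RB), if the same is true of the elements of $L\setminus K$.

Which fields have a nontrivial Bogomolov extension? The main theorem of \cite{G} (Theorem 1.4 there) says that $K$ has one, of the form $K(\sqrt[p]{\alpha})$, provided that there are a prime $p$ and a number field $F\subseteq K$ such that $K/F$ is unramified above $p$. Our purpose is to replace this by the weakest possible local hypothesis.

For a prime $p$, let $v$ be the valuation of $\Qb_p$ with $v(p)=1$, and let $X_p$ be the set of embeddings $\tau:\Qb\to\Qb_p$. The group $\Gal(\Qb/\QQ)$ acts simply transitively on $X_p$, which therefore has an invariant probability measure $\mu$. It induces the measure on places studied by Allcock and Vaaler \cite{AV}. For $K\subseteq\Qb$ we put $K_\tau=\QQ_p\cdot\tau(K)$. If $E/\QQ_p$ is algebraic, let $\dd(E)\in[0,\infty]$ be the supremum of the valuations of the differents of its finite subextensions. In the terminology of Coates and Greenberg \cite{CG}, the field $E$ is \emph{deeply ramified} if $\dd(E)=\infty$.

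\begin{definition}
For $K\subseteq\Qb$ and a prime $p$, we set
\[
\theta_p(K)=\mu\{\tau\in X_p \mid K_\tau\text{ is not deeply ramified}\}.
\]
\end{definition}

Grizzard's hypothesis implies $\theta_p(K)=1$. So does tame ramification at $p$, even of infinite index. If $K/\QQ$ is Galois, then $\theta_p(K)$ is $1$ or $0$ according as the $p$-parts of the root discriminants of the number fields in $K$ are bounded or not. The next two theorems are our main results.

\begin{theorem}\label{main}
Let $K\subseteq\Qb$, and let $p$ be a prime with $\theta=\theta_p(K)>0$.
\begin{enumerate}
\item[(a)] For every $d\ge\max(p,4)$ there is an extension $L/K$ of degree $d$ such that $h\ge\varepsilon$ on $L\setminus K$, where $\varepsilon>0$ depends only on $p$, $d$ and $\theta$.
\item[(b)] There is an infinite extension $L/K$ such that $h\ge\varepsilon$ on $L\setminus K$, where $\varepsilon>0$ depends only on $p$ and $\theta$.
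\end{enumerate}
If $\theta=1$ and $p\ge5$, one may take $\varepsilon=\frac{\log(p/2)}{2p}$ in \textup{(b)}, and in \textup{(a)} for $d=p$.
\end{theorem}

Throughout, $S$ is a nonempty finite set of primes and $X_S$ is the disjoint union of the $X_p$ for $p\in S$. The largest extension of $K$ in which every place above $S$ splits completely is
\[
K^S=\{x\in\Qb \mid \tau x\in K_\tau\text{ for all }\tau\in X_S\}.
\]
We have $(K^S)_\tau=K_\tau$ for $\tau\in X_S$, so no condition on these local fields can tell $K$ from $K^S$. We say that $K'/K$ has \emph{finite local degrees} if $[K'_\tau:K_\tau]<\infty$ for all primes $p$ and all $\tau\in X_p$.

\begin{theorem}\label{converse}
Let $K\subseteq\Qb$.
\begin{enumerate}
\item[(a)] The field $K^S$ has a nontrivial Bogomolov extension if and only if $\theta_p(K)>0$ for some $p\in S$.
\item[(b)] There is an extension $K'/K$ with finite local degrees such that $K'$ has no nontrivial Bogomolov extension if and only if $\theta_p(K)=0$ for every prime $p$. In that case, if $K$ is Galois over $\QQ$, then $K'$ can be chosen Galois over $\QQ$.
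\end{enumerate}
\end{theorem}

Thus the hypothesis of Theorem \ref{main} is optimal among conditions on the completions above finitely many primes. It is also optimal among conditions on all completions that are insensitive to finite extensions of them. The passage from $K$ to a larger field cannot be avoided, since the completions of a field do not determine whether it has a nontrivial Bogomolov extension (Example \ref{pac}). Nor does (a) hold for the set of all primes (Example \ref{rigid}).

The extensions in Theorem \ref{main} are not generated by radicals, and in general they cannot be. For radicals the right condition is finite ramification, but it is needed only on a set of positive measure, and the exponent need not be related to $p$.

\begin{theorem}\label{radicals}
Let $K\subseteq\Qb$.
\begin{enumerate}
\item[(a)] Suppose that, for some prime $p$, the ramification index of $K_\tau/\QQ_p$ is finite on a subset of $X_p$ of positive measure. Then for every prime $\ell$ there is $\alpha\in K$ such that $K(\sqrt[\ell]{\alpha})/K$ is Bogomolov of degree $\ell$. Consequently $K$ has Bogomolov extensions of every finite degree.
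\item[(b)] If this hypothesis fails for all $p\in S$, then no nontrivial extension $K^S(\sqrt[n]{\alpha})/K^S$ with $\alpha\in K^S$ is Bogomolov.
\end{enumerate}
\end{theorem}

We can in fact describe all finite Bogomolov extensions of $K^S$. Consider the following conditions on a finite extension $L/K$. In the first, $\dd(E'/E)$ is the valuation of the relative different, defined in Section \ref{lower}.
\begin{enumerate}
\item[(R1)] For each field $L'$ with $K\subsetneq L'\subseteq L$, we have $\dd(L'_\tau/K_\tau)>0$ on a subset of $X_S$ of positive measure.
\item[(R2)] For each $\gamma\in L\setminus K$ with a positive power in $K$, the number $v(\tau\gamma)$ lies outside the closure of $v(K_\tau^\times)$ in $\RR$ on a subset of $X_S$ of positive measure.
\end{enumerate}

\begin{theorem}\label{class}
Let $L/K$ be a finite extension of subfields of $\Qb$. Then $L/K$ is Bogomolov in each of the following cases:
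\begin{enumerate}
\item[(a)] conditions \textup{(R1)} and \textup{(R2)} hold;
\item[(b)] $[K_\tau:\QQ_p]<\infty$ on a subset of $X_S$ of positive measure.
\end{enumerate}
If $K=K^S$, these are the only cases in which $L/K$ is Bogomolov.
\end{theorem}

Case (b) is included for completeness. It is a version of \cite[Theorem 2]{BZ} for fields that need not be Galois; compare Dixit and Kala \cite{DK}. An archimedean counterpart of Theorem \ref{class} is Pottmeyer's theorem \cite{P} that a finite extension of the field of totally real numbers has (B) exactly when it does not contain $i$.

Let us say where the methods come from. The lower bounds in \cite{G} rest on Silverman's discriminant inequality \cite{Sil}, which gives information only when the discriminant outweighs an archimedean term. We use instead a congruence between an element and one of its conjugates, as Amoroso and Dvornicich \cite{AD} did for abelian fields, and we amplify it by taking $p$-th powers, as in the work of Amoroso, David and Zannier \cite{ADZ}. Any positive amount of ramification is then enough, at the price of treating radicals separately. For the related problem of locating the small points of radical extensions of number fields, see \cite{CDPT}. Recently Jha and Thangadurai \cite{JT} have deduced from a spectral height theorem of OpenAI that fields of bounded root discriminant, and their finite extensions, have (B); they also report independent work of Chen. That hypothesis concerns all primes at once. Ours concerns one prime, it allows $K$ to fail (B), and we do not use their results.

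For the converse we must construct points of small height subject to splitting conditions. In one variable this was done by Bombieri and Zannier \cite[Example 2]{BZ}, by Fili \cite{Fi} using Rumely's Fekete--Szeg\H{o} theorem, and by Checcoli and Fehm \cite{CF}. We extend the approximation argument of \cite{BZ,CF} to systems of equations in several variables, twisted by the extension $L/K$, and we control the heights with the arithmetic B\'ezout inequality.

Section \ref{lower} contains the lower bounds, including the sufficiency part of Theorem \ref{class}. In Section \ref{construct} we construct Bogomolov extensions. Section \ref{small} produces small points and deduces the converse statements, and Section \ref{examples} is devoted to examples.

We leave two questions open. Does the maximal unramified extension of $\QQ^{ab}$ have a nontrivial Bogomolov extension? And is there a field that is maximal with respect to (B), a possibility raised in \cite{G}? By Theorem \ref{main}, such a field would have $\theta_p=0$ for every $p$.

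\section{Lower bounds and a criterion for (RB) in terms of the different}\label{lower}

We write $G_K=\Gal(\Qb/K)$. If $F$ is a number field, a \emph{fibre over $F$} is the set of all $\tau\in X_p$ with a given restriction to $F$. It has measure $1/[F:\QQ]$. The functions of $\tau$ that we integrate are limits of sequences of locally constant functions, and hence measurable. With $X_\infty$ defined in the same way using $\CC$, we have
\[
h(x)=\sum_{p\le\infty}\int_{X_p}\log^+|\tau x|_p\,d\mu,
\]
where $|\cdot|_p=p^{-v(\cdot)}$ for finite $p$. Since $h(x)=h(1/x)$, for $x\neq0$ and measurable $A\subseteq X_p$ we get
\begin{equation}\label{liou}
\log p\int_A v(\tau x)\,d\mu\le h(x),\qquad \log p\int_{X_p}|v(\tau x)|\,d\mu\le 2h(x).
\end{equation}

Let $E\subseteq E'$ be finite extensions of $\QQ_p$, and let $\dd(E'/E)$ be the valuation of the different. We can write $\OO_{E'}=\OO_E[z]$, where $z$ may be any uniformizer if $E'/E$ is totally ramified. Then \cite[Chapter III]{Se}
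\begin{equation}\label{diff}
\dd(E')-\dd(E)=\dd(E'/E)=\sum_{\sigma\neq1}v(\sigma z-z),
\end{equation}
where $\sigma$ runs over the $E$-embeddings of $E'$ in $\Qb_p$ other than the inclusion. The different of an extension divides the different of any integral generator. Hence $\dd(E'E_1/E_1)\le\dd(E'/E)$ for every finite $E_1/E$.

For an arbitrary algebraic $E/\QQ_p$ and $E'=E(a)$, we define $\dd(E'/E)$ as the nonincreasing limit of $\dd(E_0(a)/E_0)$, where $E_0$ increases through the finite subextensions of $E/\QQ_p$. This is a finite number independent of $a$, and $\dd(E')=\dd(E)+\dd(E'/E)$ still holds. In particular
\begin{equation}\label{inv}
\theta_p(K')=\theta_p(K)\quad\text{if $K'/K$ has finite local degrees.}
\end{equation}

Our first lemma is the amplification argument mentioned in the introduction.

\begin{lemma}\label{amplify}
Given $p$ and $c,\theta>0$, there is a power $Q$ of $p$ with the following property. If $\beta\in\Qb^\times$ satisfies $v(\tau\beta-1)\ge c$ on a subset of $X_p$ of measure at least $\theta$, then $\beta^Q=1$ or $h(\beta)\ge(\log2)/Q$.
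\end{lemma}

\begin{proof}
By the binomial theorem,
\begin{equation}\label{binom}
v(x-1)\ge t>0\quad\Longrightarrow\quad v(x^p-1)\ge\min(pt,t+1).
\end{equation}
Iterating, we find $Q=Q(p,c,\theta)$ with $v(\tau\beta^Q-1)\ge2/\theta$ on the given set. If $\beta^Q\ne1$, then \eqref{liou} gives $2\log p\le h(\beta^Q-1)\le Qh(\beta)+\log2$.
\end{proof}

\begin{lemma}\label{drop}
Given $p$, $d\ge2$ and $c,\theta>0$, there are an integer $N\ge1$ and an $\varepsilon>0$ with the following property. Let $L=K(\gamma)$ have degree $d$ over $K$, and suppose that $\dd(L_\tau/K_\tau)\ge c$ on a subset of $X_p$ of measure at least $\theta$. If $h(\gamma)<\varepsilon$, then $K(\gamma^N)\neq L$.
\end{lemma}

\begin{proof}
Let $F\subseteq K$ be a number field containing the coefficients of the minimal polynomial of $\gamma$ over $K$. For $\tau$ in the given set put $E=F_\tau$, $E'=E(\tau\gamma)$ and $m=[E':E]\le d$. We have $\dd(E'/E)\ge c$, so by \eqref{diff} some $\sigma\ne1$ satisfies $v(\sigma u-u)\ge c/d$ for all $u\in\OO_{E'}$. Now $\sigma\tau\gamma=\tau\gamma'$ for a $K$-conjugate $\gamma'\neq\gamma$ of $\gamma$. Taking for $u$ the unit $(\tau\gamma)^m/N_{E'/E}(\tau\gamma)$, we get $v(\tau(\gamma'/\gamma)^m-1)\ge c/d$. The same then holds with $d!$ in place of the exponent $m$.

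There are fewer than $d$ choices for $\gamma'$, so one of them works on a set of measure at least $\theta/d$. Let $Q$ be given by Lemma \ref{amplify} for $c/d$ and $\theta/d$. Put $\beta=(\gamma'/\gamma)^{d!}$, $N=d!\,Q$ and $\varepsilon=(\log2)/(2N)$. If $h(\gamma)<\varepsilon$, then $h(\beta)<(\log 2)/Q$. Hence $\gamma'^N=\gamma^N$, and $\gamma^N$ does not generate $L$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{class}]
(a) Let $d=[L:K]$. By (R1), Lemma \ref{drop} applies to each of the finitely many fields $L'$. Taking a common multiple of the integers $N$ and the least $\varepsilon$, we have $K(\gamma^N)\subsetneq K(\gamma)$ whenever $\gamma\in L\setminus K$ and $h(\gamma)<\varepsilon$. By iteration, every $\gamma\in L^\times$ with $h(\gamma)<\varepsilon N^{-d}$ lies in the group
\[
\Gamma=\{\gamma\in L^\times\mid\gamma^{N^d}\in K\}.
\]
The class of $\gamma$ in $\Gamma/K^\times$ is determined by the $N^d$-th roots of unity $\sigma\gamma/\gamma$, where $\sigma$ runs over the $K$-embeddings of $L$. So $\Gamma/K^\times$ is finite. For a nontrivial class $\gamma K^\times$, condition (R2) and \eqref{liou} provide $p\in S$ such that
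\[
2h(a\gamma)\ge\log p\int_{X_p}\operatorname{dist}\big(v(\tau\gamma),v(K_\tau^\times)\big)\,d\mu>0\qquad\text{for all }a\in K^\times.
\]
The integral does not depend on $a$, so $L/K$ is Bogomolov.

(b) There are $p$, $m$ and a set $A\subseteq X_p$ of measure $2\theta>0$ on which $[L_\tau:\QQ_p]\le m$. Let $\gamma\in L^\times$. If $v(\tau\gamma)\neq0$ on a subset of $A$ of measure at least $\theta$, then $2h(\gamma)\ge\theta(\log p)/m$. Otherwise Lemma \ref{amplify} applies to $\beta=\gamma^{p^{m!}-1}$ with $c=1/m$. Thus $L$ has (B).
\end{proof}

\section{Constructing extensions and the proofs of Theorems \ref{main} and \ref{radicals}(a)}\label{construct}

The field $K$ need not be Hilbertian, so irreducibility over $K$ has to be forced by local means. We use the following density principle.

\begin{lemma}\label{density}
Let $A\subseteq X_p$ be a $G_K$-invariant Borel set of positive measure, let $F_0\subseteq K$ be a number field, and let $\delta>0$. There are a number field $F$ with $F_0\subseteq F\subseteq K$ and a fibre $U$ over $F$ such that $\mu(U\setminus A)<\delta\mu(U)$.
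\end{lemma}

\begin{proof}
The set $A$ comes from the profinite space $X_p/G_K$, where it can be approximated in measure by sets that are both open and closed. So for a large enough $F$ there is a union $V$ of fibres over $F$ with $\mu(V\setminus A)<\delta\mu(V)$. One of these fibres will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=1/(2p)$. For a large enough number field $F_0\subseteq K$, the set
\[
A=\{\tau\in X_p\mid \dd(K_\tau)\le\dd((F_0)_\tau)+\eta\}
\]
has measure at least $(1-\eta)\theta$. Take $F$ and $U$ from Lemma \ref{density} with $\delta=1/d!$, and let $\pi\in F$ be a uniformizer at every prime $\pp\mid p$. By weak approximation and Krasner's lemma there is a monic $f\in F[x]$ of degree $d$ with
\begin{equation}\label{localalg}
F_\pp[x]/(f)\cong F_\pp(\sqrt[p]{\pi})\times F_\pp^{\,d-p}\qquad\text{for all }\pp\mid p.
\end{equation}
At three other primes we require the Frobenius element to be a $d$-cycle, a $(d-1)$-cycle and a transposition. The splitting field $W$ of $f$ then has $\Gal(W/F)=S_d$. Let $L$ be generated over $K$ by a root of $f$.

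Let $\tau\in A$, and let $a$ be any root of $x^p-\tau\pi$. Then $\dd(F_\tau(a)/F_\tau)=v(pa^{p-1})$, and so
\begin{equation}\label{survive}
\dd(K_\tau(a)/K_\tau)\ge\dd(F_\tau(a))-\dd(F_\tau)-\eta=1-\eta+(p-1)v(a).
\end{equation}
In particular $x^p-\tau\pi$ has no root in $K_\tau$. Being a binomial of prime degree, it is irreducible over $K_\tau$.

We claim that the subgroup $H=\Gal(KW/K)$ of $S_d$ contains the alternating group. For any $\tau\in X_p$, the decomposition group of $\tau$ in $\Gal(W/F)$ is the Galois group of $x^p-\tau\pi$ over $F_\tau$, by \eqref{localalg}. It has a unique subgroup $C_\tau$ of order $p$, and $C_\tau$ is generated by a $p$-cycle. If $\tau\in A$, the irreducibility just proved shows that $C_\tau\subseteq H$. The group $C_\tau$ depends only on $\tau|_W$, and it runs over a full conjugacy class of subgroups as $\tau$ runs over $U$. Now $U$ consists of $d!$ fibres over $W$ of equal measure, and each of them meets $A$ by our choice of $\delta$. So $H$ contains every $p$-cycle, which proves the claim.

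Since $d\ge4$, the group $H$ is doubly transitive. Thus $[L:K]=d$ and there are no fields strictly between $K$ and $L$. Moreover
\begin{equation}\label{norad}
K(\gamma^N)=L\qquad\text{for all }\gamma\in L\setminus K\text{ and }N\ge1.
\end{equation}
For otherwise $\gamma^N\in K$, and $H$ is a quotient of $\Gal(K(\gamma,\zeta_N)/K)$, where $\zeta_N$ is a primitive $N$-th root of unity. The latter group has cyclic commutator subgroup, whereas $[H,H]$ contains a Klein four-group.

By \eqref{localalg} and \eqref{survive}, for each $\tau\in A$ one of the $d$ conjugates $L'$ of $L$ over $K$ has $\dd(L'_\tau/K_\tau)\ge1/2$. As $\mu$ is $G_K$-invariant, $\dd(L_\tau/K_\tau)\ge1/2$ on a set of measure at least $\mu(A)/d\ge\theta/(2d)$. Part (a) now follows from Lemma \ref{drop} and \eqref{norad}.

By \eqref{inv} we have $\theta_p(L)=\theta$. We may therefore repeat the construction, with $d=\max(p,4)$, to obtain a tower $K=L_0\subsetneq L_1\subsetneq\cdots$ with the same bound $h\ge\varepsilon$ on every $L_{n+1}\setminus L_n$. Its union proves (b).

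It remains to compute $\varepsilon$ when $\theta=1$ and $d=p\ge5$. Let $\gamma\in L\setminus K$, fix a $K$-conjugate $\gamma'\ne\gamma$, and let $\tau\in A$. Then $L_\tau=K_\tau(a)$ for some root $a$ as above. Choose a finite extension $E$ of $F_\tau$ inside $K_\tau$ such that $\tau\gamma$ lies in $E'=E(a)$. By \eqref{survive}, $E'/E$ is totally ramified of degree $p$. Since $[L_\tau:K_\tau]=[L:K]$, we have $\tau\gamma'=\sigma\tau\gamma$ for an $E$-embedding $\sigma\neq1$ of $E'$.

Let $z$ be a uniformizer of $E'$, so that $v(z)\le v(a)$. For each $t$, the relation $v(z'-z'')\ge t$ is a Galois-invariant equivalence relation on the $p$ conjugates of $z$. It has either $1$ or $p$ classes, so all terms of the sum in \eqref{diff} are equal. Hence \eqref{survive} gives
\[
v(\sigma z/z-1)=\frac{\dd(E'/E)}{p-1}-v(z)\ge\frac{1-\eta}{p-1}.
\]
The same lower bound holds for $v(\sigma u/u-1)$ when $u$ is a unit of $\OO_E[z]$, and therefore for every $u\in E'^\times$. By \eqref{binom},
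\[
v\big(\tau(\gamma'/\gamma)^p-1\big)\ge\frac{p(1-\eta)}{p-1}\qquad\text{for all }\tau\in A.
\]
We have $(\gamma'/\gamma)^p\ne1$ by \eqref{norad}, and $\mu(A)(1-\eta)\ge(1-\eta)^2\ge1-1/p$. So \eqref{liou} yields
\[
\log p\le h\big((\gamma'/\gamma)^p-1\big)\le2p\,h(\gamma)+\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{radicals}\textup{(a)}]
Choose a number field $F_0\subseteq K$ such that the set $A$ of $\tau\in X_p$ with $v(K_\tau^\times)=v((F_0)_\tau^\times)$ has positive measure. Call $\alpha\in K$ \emph{admissible} if $\tau\alpha$ is a uniformizer of $K_\tau$ on a subset of $A$ of positive measure. For such an $\alpha$ the field $L=K(\sqrt[\ell]{\alpha})$ has degree $\ell$ over $K$, and on that subset
\[
\dd(L_\tau/K_\tau)=v(\ell)+(1-1/\ell)\,v(\tau\alpha)>0.
\]
So (R1) holds with $S=\{p\}$.

We claim that (R2) holds unless $L=K(\zeta_p)$. If it fails for $\gamma$, it fails for each power of $\gamma$ outside $K$, so we may assume $\gamma^r=b\in K$ with $r$ prime. Suppose that $b$ is not an $r$-th power in $K$. Then $x^r-b$ is irreducible and $r=\ell$. Kummer theory over $K(\zeta_\ell)$, whose degree over $K$ is prime to $\ell$, gives $b\in\alpha^j K^{\times\ell}$ with $\ell\nmid j$. But then $\gamma$ does satisfy (R2). So $b$ is an $r$-th power and $L=K(\zeta_r)$. Since $L/K$ is ramified above $p$, we have $r=p$, as claimed.

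By Theorem \ref{class}(a), it now suffices to find an admissible $\alpha$ for which $K(\sqrt[\ell]{\alpha})\ne K(\zeta_p)$. Suppose there is none. Then $\ell\mid p-1$, and $\zeta_\ell\in K$ because $K(\zeta_p)/K$ is normal. Take $F\supseteq F_0(\zeta_\ell)$ and $U$ from Lemma \ref{density} with $\delta=1/\ell$. Let $\pi\in F$ be a uniformizer at every prime above $p$, and let $w\in1+p\OO_F$ not be an $\ell$-th power in $F$. Both $\pi$ and $\pi w$ are admissible, so $\pi w\in\pi^jK^{\times\ell}$ for some $j$. Valuations on $A$ show that $j\equiv1\pmod\ell$, and therefore $F_1=F(\sqrt[\ell]{w})$ is contained in $K$.

The primes above $p$ split completely in $F_1/F$. So $U$ consists of $\ell$ fibres over $F_1$ belonging to distinct primes, and each of them meets $A$ in a set of positive measure. Choose $\alpha\in F_1$ to be a uniformizer at the first of these primes and a unit at the second. Then $\alpha$ is admissible. At any $\tau\in A$ in the second fibre, $K(\sqrt[\ell]{\alpha})/K$ is unramified while $K(\sqrt[\ell]{\pi})/K$ is ramified. These two fields were both assumed to be $K(\zeta_p)$, a contradiction.

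The last assertion follows because the hypothesis passes to finite extensions and a finite tower of Bogomolov extensions is Bogomolov.
\end{proof}

\section{Small points and the proof of Theorem \ref{converse}}\label{small}

We need two results from the literature.

\begin{theorem}[Coates--Greenberg {\cite[\S2]{CG}}]\label{cg}
If an algebraic extension $E/\QQ_p$ has $\dd(E)=\infty$, then $\dd(E'/E)=0$ for every finite extension $E'/E$.
\end{theorem}

For a nonzero polynomial $P$ over $\Qb$, put
\[
\mathcal L(P)=\sum_{p\le\infty}\int_{X_p}\log\|\tau P\|_p\,d\mu.
\]
Here $\|\cdot\|_p$ is the maximum of the absolute values of the coefficients for finite $p$, and their sum for $p=\infty$. The following is the case of the Weil height on $\mathbb P^d$ in the inequality stated just after \cite[Theorem 1.1]{MS}.

\begin{theorem}[Arithmetic B\'ezout inequality]\label{bezout}
Let $P_1,\dots,P_d\in\Qb[x_1,\dots,x_d]$ be nonzero and of degree at most $n$. Then, summing over their isolated common zeros $x\in(\Qb^\times)^d$,
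\[
\sum_x h(1:x_1:\dots:x_d)\le n^{d-1}\sum_{j=1}^d\mathcal L(P_j).
\]
\end{theorem}

Let $F$ be a number field, and let $\lambda=(\lambda_1,\dots,\lambda_d)$ be linearly independent linear forms over $\Qb$ in the variables $y=(y_1,\dots,y_d)$. We say that $\lambda$ is \emph{$F$-stable} if each element of $G_F$, acting on coefficients, sends each $\lambda_i$ to a root of unity times some $\lambda_j$. For $\tau\in X_p$, let the columns of the matrix $B_\tau$ be a basis of the $\OO_{F_\tau}$-lattice
\begin{equation}\label{lattice}
\{y\in F_\tau^d\mid v((\tau\lambda_i)(y))\ge0\text{ for all }i\},
\end{equation}
and put $\kappa_F(\tau)=v(\det(\tau\lambda\circ B_\tau))\ge0$. If $\lambda$ is $F$-stable, this lattice (viewed in $F_\pp^d$) and this number depend only on the prime $\pp$ of $F$ induced by $\tau$. We then also write $B_\pp$ and $\kappa_\pp$. Finally, set
\[
C_F=\sum_{p\in S}\log p\int_{X_p}\Big(\kappa_F(\tau)+\frac{2}{[F_\tau:\QQ_p]}\Big)\,d\mu>0.
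\]

\begin{proposition}\label{fs}
If $\lambda$ is $F$-stable, there is $y\in(F^S)^d$ such that the numbers $\lambda_1(y),\dots,\lambda_d(y)$ are distinct and $0<h(\lambda_1(y))\le2d\,C_F$.
\end{proposition}

\begin{proof}
Let $W/F$ be a finite Galois extension containing the coefficients of $\lambda$, and let $n$ be a large integer. Implied constants may depend on everything except $n$.

\smallskip
\emph{Step 1: local systems.} Let $\pp$ be a prime of $F$ above $p\in S$, with uniformizer $\varpi$, ramification index $e$ and residue field of order $q$. Let $t_0=0,t_1,\dots,t_{q-1}$ represent the residue classes. For an integer $i=\sum i_kq^k\ge0$ written in base $q$, put $a_i=\sum t_{i_k}\varpi^k$. Then $\varpi^k\mid a_i-a_j$ if and only if $q^k\mid i-j$. The polynomial $g_\pp(T)=\prod_{0\le i<n}(T-a_i)$ therefore satisfies
\[
v(g_\pp'(a_i))\le\frac1e\sum_{k\ge1}\frac{n}{q^k}=\frac{n}{e(q-1)}\le b_\pp:=\frac{n}{[F_\pp:\QQ_p]}\qquad(0\le i<n).
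\]
Write $b=b_\pp$. Suppose that all coefficients of $r_1,\dots,r_d\in F_\pp[z_1,\dots,z_d]$ have valuation at least $2b+1$. We claim that for each $a\in\{a_0,\dots,a_{n-1}\}^d$ the system
\begin{equation}\label{system}
g_\pp(z_j)+r_j(z)=0\qquad(1\le j\le d)
\end{equation}
has a simple zero $a+u\in F_\pp^d$ with $v(u_j)\ge b+1$ for all $j$.

Indeed, the system reads $Du+R(u)+r(a+u)=0$. Here $D$ is a diagonal matrix whose diagonal entries have valuation at most $b$, and $R$ has integral coefficients and no terms of degree less than $2$. So $u\mapsto-D^{-1}(R(u)+r(a+u))$ is a contraction of the ball $\min_j v(u_j)\ge b+1$. At its fixed point the Jacobian matrix differs from $D$ by entries of valuation at least $b+1$, and so is invertible. This proves the claim. The $n^d$ zeros obtained are distinct, because $v(a_i-a_j)\le v(g_\pp'(a_i))\le b$ for $i\neq j$.

\smallskip
\emph{Step 2: a global system.} For a multi-index $k$ write $\lambda^k=\lambda_1^{k_1}\cdots\lambda_d^{k_d}$. Over $W\otimes_FF_\pp=\prod_{\mathfrak P\mid\pp}W_{\mathfrak P}$ we can expand
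\[
\frac{g_\pp\big((B_\pp^{-1}y)_j\big)}{[W:F]}=\sum_{|k|\le n}c_{\pp,j,k}\,\lambda(y)^k.
\]
In each component, the matrix of $\lambda\circ B_\pp$ is integral and its determinant has valuation $\kappa_\pp$. The entries of its inverse thus have valuation at least $-\kappa_\pp$. So each component of $c_{\pp,j,k}$ has valuation at least $-n\kappa_\pp-O(1)$.

By the Chinese remainder theorem there are $c_{j,k}\in W$, integral at the primes not above $S$, such that for every $\pp$ above $S$ all components of $c_{j,k}-c_{\pp,j,k}$ have valuation at least $2b_\pp+1$. These conditions determine $c_{j,k}$ modulo an ideal $\mathfrak a\subseteq\OO_W$ with
\[
\nu:=\frac{\log N\mathfrak a}{[W:\QQ]}=n\sum_{p\in S}\log p\int_{X_p}\frac{2\,d\mu}{[F_\tau:\QQ_p]}+O(1).
\]
By Minkowski's theorem, $\mathfrak a$ contains an element $t\ne0$ with $\log|\tau t|\le\nu+O(1)$ for all $\tau\in X_\infty$. After reducing modulo $t\OO_W$, we may assume that the $c_{j,k}$ obey a bound of the same form. Taking traces of coefficients, define
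\[
f_j=\Tr_{W/F}\Big(\sum_{|k|\le n}c_{j,k}\lambda^k\Big)\in F[y]\qquad(1\le j\le d).
\]

The forms $\lambda_i\circ B_\pp$ have integral coefficients, and traces do not lower valuations. So $f_j(B_\pp z)=g_\pp(z_j)+r_j(z)$ with $r_j$ as in \eqref{system}. Hence the $f_j$ have $n^d$ simple common zeros in $F_\pp^d$, for each $\pp$ above $S$. By B\'ezout's theorem they have at most $n^d$ isolated common zeros over any extension of $F$. Therefore the set $Z\subseteq\Qb^d$ of their isolated common zeros has exactly $n^d$ elements, and $\tau Z\subseteq F_\tau^d$ for all $\tau\in X_S$. In other words, $Z\subseteq(F^S)^d$.

\smallskip
\emph{Step 3: discarding degenerate zeros.} Let $Z'$ consist of those $y\in Z$ for which the $\lambda_i(y)$ are distinct and nonzero and $\lambda_1(y)$ is not a root of unity. Fix one $\tau\in X_S$, inducing the prime $\pp$. The field $W_\tau$ contains only finitely many roots of unity. So for $y\in Z\setminus Z'$ the point $B_\pp^{-1}\tau y$ lies in a finite union of proper affine subspaces of $F_\pp^d$, independent of $n$. This union is closed and has Haar measure zero. By Step 1, the sets $B_\pp^{-1}\tau Z$ become equidistributed in $\OO_{F_\pp}^d$ as $n\to\infty$. Hence $\#Z'=(1-o(1))n^d$.

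\smallskip
\emph{Step 4: heights.} Write $f_j=P_j\circ\lambda$. Since $\lambda$ is $F$-stable, each coefficient of $P_j$ is a sum of $[W:F]$ terms $\zeta\,\sigma(c_{j,k})$, with $\zeta$ a root of unity and $\sigma\in\Gal(W/F)$. So the coefficients are integral away from $S$, they have valuation at least $-n\kappa_\pp-O(1)$ above $\pp$, and their archimedean absolute values are $O(\exp\nu)$. There are $O(n^d)$ of them, and thus $\mathcal L(P_j)\le nC_F+O(\log n)$. Theorem \ref{bezout} gives
\[
\sum_{y\in Z'}h(\lambda_1(y))\le(d\,C_F+o(1))\,n^d.
\]
For large $n$, some $y\in Z'$ therefore has the required properties.
\end{proof}

\begin{corollary}\label{generators}
Suppose that $[K_\tau:\QQ_p]=\infty$ almost everywhere on $X_S$, and let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] Let $\alpha\in\Qb$ satisfy $\dd(K(\alpha)_\tau/K_\tau)=0$ almost everywhere on $X_S$. Then there are a number field $M\subseteq K^S$ and a $\gamma$ with $M(\gamma)=M(\alpha)$ and $0<h(\gamma)<\varepsilon$.
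\item[(b)] Let $\gamma\neq0$ have a positive power in $K$, and let $v(\tau\gamma)$ lie in the closure of $v(K_\tau^\times)$ almost everywhere on $X_S$. Then $0<h(y\gamma)<\varepsilon$ for some $y\in K^S$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ run through an increasing sequence of number fields with union $K$. Then $F^S\subseteq K^S$, and $\int_{X_S}[F_\tau:\QQ_p]^{-1}d\mu\to0$ by dominated convergence.

(a) Let $\alpha=\alpha_1,\dots,\alpha_d$ be the $K$-conjugates of $\alpha$. For large $F$ they are also its $F$-conjugates, and the forms $\lambda_i=\sum_jy_j\alpha_i^{j-1}$ are $F$-stable. The lattice \eqref{lattice} corresponds to the maximal order of $F(\alpha)\otimes_FF_\pp$, and $2\kappa_\pp$ is the valuation of its discriminant. That is, $2\kappa_F(\tau)=\sum_i\dd(F(\alpha_i)_\tau/F_\tau)$. By the invariance of $\mu$,
\[
\int_{X_S}\kappa_F\,d\mu=\frac d2\int_{X_S}\dd(F(\alpha)_\tau/F_\tau)\,d\mu.
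\]
The last integrand is bounded and decreases to $0$ almost everywhere, so $C_F\to0$. Choose $F$ with $2d\,C_F<\varepsilon$, take $y$ from Proposition \ref{fs}, and put $M=F(y_1,\dots,y_d)$ and $\gamma=\lambda_1(y)$. An element of $G_M$ that sends $\alpha$ to $\alpha_i$ sends $\gamma$ to $\lambda_i(y)$. These values are distinct, so $M(\gamma)=M(\alpha)$.

(b) Take $d=1$ and $\lambda_1=\gamma y$, which is $F$-stable for large $F$. Now $\kappa_F(\tau)$ is the least nonnegative element of $v(\tau\gamma)+v(F_\tau^\times)$. The group $v(K_\tau^\times)$ is discrete or dense, and in either case the hypothesis shows that $\kappa_F$ decreases to $0$ almost everywhere. Again $C_F\to0$, and Proposition \ref{fs} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{class}]
Let $K=K^S$, and suppose that we are not in case (b), so that Corollary \ref{generators} applies. If (R1) fails for $L'=K(\alpha)$, part (a) of the corollary gives generators of $L'/K$ of arbitrarily small positive height. If (R2) fails for $\gamma$, part (b) gives elements of $\gamma K^\times$ of arbitrarily small positive height. All of these lie in $L\setminus K$.
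\end{proof}

\begin{proof}[Proof of Theorem \ref{radicals}\textup{(b)}]
Almost everywhere on $X_S$, the field $(K^S)_\tau=K_\tau$ has infinite degree and dense value group. So every nontrivial radical extension of $K^S$ violates (R2). Since $(K^S)^S=K^S$, Theorem \ref{class} shows that it is not Bogomolov.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(a) If $\theta_p(K)>0$ with $p\in S$, then $\theta_p(K^S)>0$ and Theorem \ref{main} applies. Otherwise $K_\tau$ is deeply ramified, and in particular of infinite degree, almost everywhere on $X_S$. By Theorem \ref{cg}, Corollary \ref{generators}(a) applies to every $\alpha\in\Qb$. So every finite extension of $K^S$ has generators of arbitrarily small positive height. As every nontrivial algebraic extension contains a nontrivial finite one, none is Bogomolov.

(b) If $\theta_p(K)>0$ for some $p$, then no such $K'$ exists, by \eqref{inv} and Theorem \ref{main}. Suppose that $\theta_p(K)=0$ for all $p$. Let $\alpha_1,\alpha_2,\dots$ be a sequence in which every algebraic number occurs infinitely often, and let $S(n)$ be the set of the first $n$ primes. As in (a), there are number fields $M_n\subseteq K^{S(n)}$ and numbers $\gamma_n$ with
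\[
M_n(\gamma_n)=M_n(\alpha_n),\qquad 0<h(\gamma_n)<1/n.
\]
If $K/\QQ$ is Galois, so is $K^{S(n)}/\QQ$, and we replace $M_n$ by its normal closure. Let $K'$ be the compositum of $K$ and all the $M_n$. For a given prime $p$ and $\tau\in X_p$, we have $\tau M_n\subseteq K_\tau$ for all large $n$. Hence $K'/K$ has finite local degrees. For each $\alpha\in\Qb$ we have $K'(\alpha)=K'(\gamma_n)$ for infinitely many $n$, so $K'$ has no nontrivial Bogomolov extension.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[Tame ramification]\label{tame}
Let $K$ be the maximal extension of $\QQ$ that is tamely ramified at $p$. It contains $q^{1/n}$ for every prime $q$ and every $n$ prime to $p$. So $K$ fails (B), every prime has infinite ramification index in $K$, and the theorem of \cite{G} does not apply. But $\dd(K_\tau)=1$ on $X_p$, so $\theta_p(K)=1$, and $K$ has an infinite Bogomolov extension.

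Since $K=K^{\{p\}}$, no nontrivial radical extension of $K$ is Bogomolov, by Theorem \ref{radicals}(b). This field also shows that the range of degrees in Theorem \ref{main}(a) is best possible for odd $p$. Indeed, $K$ has no nontrivial extension of degree less than $p$. For $p=3$ it follows that every cubic extension of $K$ is a Kummer extension, and hence is not Bogomolov.
\end{example}

\begin{example}[No ramification]\label{unram}
Let $K$ be the maximal extension of $\QQ$ that is unramified at $p$, and let $S=\{p\}$. Then $K=K^S$, its local degrees above $p$ are infinite, and every finite extension satisfies (R1). Suppose that $\gamma$ violates (R2). The locally constant function $v(\tau\gamma)$ then takes values in $\ZZ$. After multiplying by an element of $K$ and taking a power, we may assume that $\gamma\notin K$ is a unit at all places above $p$ and that $\gamma^r\in K$ for a prime $r$. As $K(\gamma)/K$ is ramified above $p$, we have $r=p$. Theorem \ref{class} thus gives the following description.
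\begin{quote}
A finite extension $L/K$ is Bogomolov if and only if no element of $L\setminus K$ is a $p$-th root of an element of $K$ that is a unit at all places above $p$.
\end{quote}

This shows that the radicand has to be chosen with some care. The proof in the arXiv version of \cite{G} cited here uses radicands that are units above $p$, and these do not work in general. For instance, for $p=3$ and $K=\QQ(2^{1/2},2^{1/4},\dots)$ that proof allows the radicand $2$, although $K(2^{1/3})/K$ is not Bogomolov by \cite[Example 4.1]{G}. The statement of the theorem is unaffected, since it is contained in Theorem \ref{radicals}(a).
\end{example}

\begin{example}[Fields with no nontrivial Bogomolov extension]\label{pac}
Grizzard \cite[\S1]{G} asked for proper subfields of $\Qb$ with no nontrivial Bogomolov extension, besides the real closed ones, and suggested looking among pseudo-algebraically closed (PAC) fields. Let $K$ be the field of algebraic numbers all of whose conjugates in $\Qb_p$ lie in $\QQ_p(\zeta_{p^\infty})$. Then $K=\QQ(\zeta_{p^\infty})^{\{p\}}$ is Galois over $\QQ$, it is not $\Qb$, and $\theta_p(K)=0$. By the proof of Theorem \ref{converse}(a), each finite extension of $K$ has generators of arbitrarily small positive height. This property passes to every algebraic extension $K'$ of $K$, since $K(\gamma)=K(\alpha)$ implies $K'(\gamma)=K'(\alpha)$.

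Fehm \cite[Proposition 1.2]{Fe} constructed a PAC field $P$, Galois over $\QQ$, with the Northcott property. The compositum $KP$ is Galois over $\QQ$, and it is PAC because it is algebraic over $P$ \cite[Chapter 11]{FJ}. It is not $\Qb$, which is not the compositum of two proper subfields Galois over $\QQ$ \cite{HJ}. So $KP$ is a field of the kind asked for.

In contrast, every finite extension of $P$ has the Northcott property \cite[Theorem 2.1]{DZ}, and so is Bogomolov over $P$. All completions of a PAC subfield of $\Qb$ are algebraically closed \cite[Chapter 11]{FJ}. Thus $P$ and $KP$ have the same completions at every place, and exactly one of them has a nontrivial Bogomolov extension.
\end{example}

\begin{example}[Splitting at all primes]\label{rigid}
We show that Theorem \ref{converse}(a) becomes false if $S$ is replaced by the set of all primes. List the finite Galois extensions of $\QQ$ as $M_1,M_2,\dots$, and let $p_1,p_2,\dots$ be a sequence in which each prime occurs infinitely often. We construct abelian number fields $\QQ=F_0\subseteq F_1\subseteq\cdots$.

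At step $n$, if $M_n\not\subseteq F_{n-1}$, use Chebotarev's theorem to choose a prime $q_n>[M_n:\QQ]$ that splits completely in $F_{n-1}$ but not in $M_n$. Finite abelian local extensions prescribed at finitely many primes are always the completions of some abelian number field \cite[Chapter X, \S2]{AT}. So in either case there is an abelian number field whose completion at $p_n$ is the layer of degree $p_n^n$ in the cyclotomic $\ZZ_{p_n}$-extension of $\QQ_{p_n}$, and in which all the primes $q_i\neq p_n$ chosen so far split completely. Let $F_n$ be its compositum with $F_{n-1}$.

The field $K=\bigcup F_n$ has $\theta_p(K)=0$ for all $p$. If $M_n\not\subseteq K$, then $q_n$ is defined. For $\tau\in X_{q_n}$, the extension $K_\tau/\QQ_{q_n}$ is pro-$q_n$, while $(M_n)_\tau$ has degree strictly between $1$ and $q_n$. Hence $(M_n)_\tau\not\subseteq K_\tau$. It follows that the largest extension of $K$ in which all finite places split completely is $K$ itself. Nevertheless $\QQ^{ab}/K$ is Bogomolov by \cite{AD}, and it is nontrivial because $\QQ^{ab}$ is not locally pro-$q$ at any prime $q$.
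\end{example}

\end{document}
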